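# Tunneling Exponent for Vortices at the Edge of a Superconducting Thin Film

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the dissipative tunneling of a vortex from the edge of a current-carrying superconducting film, through the logarithmic barrier created by its image. Upper and lower bounds on the semiclassical exponent are proved for all currents and temperatures. At zero temperature the exponent lies between $\pi/4$ and $4/\pi$ times $\eta_R\bar y^2$, where $\eta_R$ is the effective friction and $\bar y$ the exit distance. At small current we obtain its expansion through the constant term. This expansion is independent of the vortex mass and of the bath cutoff, and it exceeds the exponent of Iengo and Jug by a diverging factor. The crossover to thermal activation is shown to be of first order at every current, and its temperature is determined at small current.

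## I. Introduction

A superconducting film can lose its current at low temperature, even in zero magnetic field, through the quantum entry of single vortices. The possibility goes back to Glazman and Fogel [1]. It has been used to interpret transport in ultrathin bridges [2], examined as a source of dark counts in photon detectors [3], and recently reported in twisted graphene and at oxide interfaces [4].

The roles of friction, pinning and the Magnus force were analyzed by Ao and Thouless and by Stephen [5], within the theory of Caldeira and Leggett [6]. Inertial tunneling across a strip at vanishing current was treated in Ref. [7]. In the overdamped case the exponent is usually estimated as the friction times the squared barrier width, or taken from the cubic model of a nearly critical barrier. Iengo and Jug [8] addressed the actual logarithmic barrier. They obtained a rate $\Gamma\propto e^{-S_0}$ with

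$$S_0=\frac{\pi\eta_R\bar y^2}{2Q},\qquad Q=\ln\frac{\omega_c\bar T}{2\pi},\tag{1.1}$$

where $\omega_c$ is the bath cutoff and $\bar T$ the duration of the tunneling path. Their calculation replaces the potential by its value at the mean position of the path. To our knowledge, no evaluation with controlled errors has been given.

The classical motion of the vortex is described by

$$m\ddot{\mathbf q}=-\nabla U_C+E\hat{\mathbf y}-B\,\dot{\mathbf q}\times\hat{\mathbf z}-\eta\dot{\mathbf q},\qquad U_C=K\ln(1+y/a).\tag{1.2}$$

Here $y\ge0$ is the distance from the edge, $a$ is the core size, and $E=2\pi J$ is the force exerted by the number current density $J$. The Magnus coefficient $B$ enters the overdamped problem through $\eta_R=\eta+B^2/\eta$. There is a barrier when $\ell\equiv\ln(K/Ea)>0$, and the exit distance is the positive root of $E\bar y=K\ln(1+\bar y/a)$.

In this article we bound the exponent $\mathcal S$ of the rate $\Gamma\propto e^{-\mathcal S}$ from both sides. In the overdamped Ohmic model at zero temperature we find, for every current,

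$$\frac\pi4\,\eta_R\bar y^2\le\mathcal S\le\frac4\pi\,\eta_R\bar y^2 .\tag{1.3}$$

Our central result is the small-current formula

$$\mathcal S=\frac{4\eta_RK^2}{\pi E^2}\left[\Lambda^2+1-\frac78\zeta(3)+O\!\left(\frac{\ln\ell}{\ell}\right)\right],\qquad \Lambda=\ell+\ln\frac{8\Lambda}{\pi e},\tag{1.4}$$

where $\Lambda$ is the large root. It remains valid for any fixed mass and Drude cutoff. We also obtain the leading temperature dependence and the order and position of the crossover to activation.

We adopt the usual semiclassical identification of $\mathcal S$ with the lowest saddle of the Euclidean action [6,9]. From that point on all bounds are proved. The prefactor of the rate is not calculated.

Section II sets up the variational problem and the inequalities that we need. Section III evaluates the exponent. Section IV compares it with Eq. (1.1) and with nucleation in the bulk. Two technical arguments are given in the Appendices. We set $\hbar=k_B=1$.

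## II. Dissipative vortex dynamics: a variational approach to the decay of the supercurrent

With a Drude bath, each coordinate has the Euclidean kernel $k(\omega)=m\omega^2+\eta|\omega|/(1+|\omega|/\omega_c)$. The coordinate along the edge is Gaussian. Integrating it out leaves the kernel $\mathcal K=k+B^2\omega^2/k$ for $y$ [5].

We measure lengths in units of $K/E$, times in units of $t_0=\eta_RK/E^2$, and actions in units of $\eta_RK^2/E^2$. Both terms of $\mathcal K$ are bounded in the same way, so that

$$\frac{|\omega|}{1+|\omega|/\Omega}\le\mathcal K(\omega)\le|\omega|\left(1+\frac{|\omega|}{\Omega}\right),\qquad\Omega=t_0\min(\omega_c,\eta/m).\tag{2.1}$$

Unless stated otherwise we take the overdamped Ohmic model, $\mathcal K=|\omega|$. The action of a path $y(t)\geq0$ of period $\beta=1/(t_0T)$ is then

$$S[y]=D[y]+\int W(y)\,dt,\qquad W(y)=V(y)-y,\qquad V(y)=\ln(1+y/\epsilon),\tag{2.2}$$

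with $\epsilon=e^{-\ell}$. In terms of the Fourier coefficients $y_n$,

$$D[y]=2\pi\sum_{n>0}n|y_n|^2=\frac1{4\pi}\iint\frac{(\pi/\beta)^2\,[y(t)-y(t')]^2}{\sin^2[\pi(t-t')/\beta]}\,dt\,dt'.\tag{2.3}$$

At $T=0$ the paths are integrable functions on the line, and the weight in Eq. (2.3) becomes $(t-t')^{-2}$. In both cases $D$ is invariant under rescaling of time.

The top of the barrier is at $y_m=1-\epsilon$, and its height is $U=\ell-1+\epsilon$. The exit point $y_e=E\bar y/K$ is the positive zero of $W$.

We call a *crossing* a family of nonnegative paths that starts at $y\equiv0$, ends at a path with $S<0$, and is continuous in the norm $\int|y|+D^{1/2}$. The lowest saddle is the mountain-pass level [10]

$$S_*=\inf_{\rm crossings}\ \max S,\qquad \mathcal S=\frac{\eta_RK^2}{E^2}\,S_* .\tag{2.4}$$

Any one crossing gives an upper bound on $S_*$. A lower bound requires finding a path of large action in every crossing.

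We use $\langle\cdot\rangle$ for the time average, $u=\langle y\rangle$, and $|\cdot|$ for the measure of a set of times within one period. Equation (2.3) shows that

$$D[(y-h)_+]\le D[y],\qquad \langle(y-u)^2\rangle\le D[y]/\pi .\tag{2.5}$$

We also use the known fact that symmetric decreasing rearrangement, on the line or the circle, does not increase $D$ [11]. It leaves all integrals of functions of $y$ unchanged.

**The cost of an excursion.** The path of largest area for given duration and given $D$ is the opening profile of a periodic array of cracks, which is classical [12]. For $\alpha=\pi R/\beta<\pi/2$ let

$$\phi_R(t)=\frac\beta\pi\,{\rm arccosh}\,\frac{\cos(\pi t/\beta)}{\cos\alpha}\quad(|t|<R),\qquad P(R)=-\frac{\beta^2}{2\pi}\ln\cos\alpha,\tag{2.6}$$

with $\phi_R=0$ on the rest of the period. At $T=0$ these become $\sqrt{R^2-t^2}$ and $\pi R^2/4$.

To verify the properties we need, consider

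$$G=\frac\beta\pi\ln\frac{1+q+\sqrt{1-2q\cos2\alpha+q^2}}{2\cos\alpha},\qquad q=e^{2\pi it/\beta}.$$

This function is analytic for $|q|<1$. For real $t$ it has ${\rm Re}\,G=\phi_R$, and ${\rm Im}\,G=t$ when $|t|<R$. At $T=0$ one takes $G=\sqrt{R^2-t^2}+it$ instead. Hence $|\partial_t|\phi_R=\partial_t\,{\rm Im}\,G=1$ on $(-R,R)$. The value of $G$ at $q=0$ gives $\int\phi_R=2P$, and therefore $D[\phi_R]=P$.

Now let $z\ge0$ satisfy $|\{z>0\}|\le2R$. We rearrange $z$ so that it is supported in $[-R,R]$ and expand $D[z-F\phi_R]\ge0$. This gives, for every $F$,

$$D[z]-F\!\int z\,dt\ge-F^2P(R),\qquad\text{or}\qquad D[z]\ge\frac{(\int z\,dt)^2}{4P(R)} .\tag{2.7}$$

The following maximum will recur:

$$M(U,F)\equiv\max_R\,[2RU-F^2P(R)]=\frac{4U^2}{\pi F^2}\,g(\theta),\qquad\theta=\frac{4U}{F^2\beta}.\tag{2.8}$$

It is attained at $\tan\alpha=\theta$, and

$$g(\theta)=\frac{2\arctan\theta}{\theta}-\frac{\ln(1+\theta^2)}{\theta^2}=2\int_0^1\frac{(1-s)\,ds}{1+\theta^2s^2}.\tag{2.9}$$

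The function $g$ decreases from $g(0)=1$.

**Selecting a path from a crossing.** Suppose that $h>0$, that $W\ge0$ on $[0,h]$, and that $W(y)\ge W_0-(y-h)$ for $y\ge h$. Applying Eq. (2.7) to $z=(y-h)_+$ gives

$$S[y]\ge2RW_0-P(R)\quad\text{whenever}\quad|\{y>h\}|\le2R\le|\{y\ge h\}| .\tag{2.10}$$

The right side is concave in $R$ and vanishes at $R=0$. Fix an $R$ for which it is nonnegative. Then every path with $S<0$ has $|\{y\ge h\}|>2R$.

Under $L^1$ convergence, $|\{y>h\}|$ is lower semicontinuous and $|\{y\ge h\}|$ is upper semicontinuous. The conditions $|\{y>h\}|\le2R$ and $|\{y\ge h\}|\ge2R$ therefore define two closed subsets of a crossing. They cover it, the first contains its start, and the second contains its end. By connectedness they intersect. *Every crossing thus contains a path satisfying the condition in Eq. (2.10).*

**A bound on the logarithm.** For $X\ge0$ and $0<p\le1/2$,

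$$\ln\max(X,p)\ge X-1-4\ln(1/p)\,(X-1)^2 .\tag{2.11}$$

For $X\ge1/2$ this follows from $\ln X\ge1-1/X\ge X-1-2(X-1)^2$. For $X<1/2$ the right side is smaller than $\ln p$.

## III. Evaluation of the tunneling exponent through the edge potential

### A. Bounds at arbitrary current

Since $V$ is increasing, Eq. (2.10) applies with $h=y_m$ and $W_0=U$. Choosing the $R$ that maximizes its right side gives $S_*\ge M(U,1)$.

Since $V$ is concave, the tangent at any point $p>y_m$ gives

$$W(y)\le U_p-F_py,\qquad F_p=1-\frac1{p+\epsilon},\qquad U_p=V(p)-pV'(p).$$

Consider the paths $F_p\phi_R$, with $R$ increasing from zero. They form a continuous family, because $D[\phi_R-\phi_{R'}]=|P(R)-P(R')|$. Their action is at most $2RU_p-F_p^2P(R)$, which eventually becomes negative. They are therefore a crossing, and

$$S_*\le M(U_p,F_p)\qquad(p>y_m).\tag{3.1}$$

At $p=y_e$ we have $U_p=F_py_e$ and $y_e/F_p\ge U$. Since $g$ is decreasing, we obtain for all currents and temperatures

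$$\boxed{\ \frac4\pi\,U^2\,g(4U/\beta)\le S_*\le\frac4\pi\,y_e^2\,g(4U/\beta)\ }\tag{3.2}$$

Now $y_e/U=1+O(\ln\ell/\ell)$. Equation (3.2) thus fixes the small-current exponent with a relative error that vanishes uniformly in temperature.

At $T=0$ there is a second lower bound, which stays effective up to the critical current. The function

$$\frac{W(y)}y=\int_0^1\frac{ds}{\epsilon+sy}-1$$

is convex. Its tangent at $y_e$ gives $W(y)\ge c\,y(y_e-y)$, with $c=-W'(y_e)/y_e>0$. Let $A=\int y\,dt$. Following Nash [13], we use $|\hat y(\omega)|\le A$ for the Fourier transform. For any kernel obeying Eq. (2.1),

$$S\ge cy_eA+\frac1{2\pi}\int_0^\infty(\mathcal K-2c)|\hat y|^2d\omega\ \ge\ cy_eA-\frac{c^2A^2}{\pi\mu},\qquad\mu=1-\frac{2c}\Omega .\tag{3.3}$$

We have assumed $\mu>0$ and used $(2c-\mathcal K)_+\le(2c-\mu\omega)_+$.

By Eq. (3.3), a path with $S<0$ has $A>\pi\mu y_e/c$. Every crossing therefore passes through $A=\pi\mu y_e/2c$, and so

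$$S_*\ge\frac\pi4\,\mu\,y_e^2\qquad(T=0).\tag{3.4}$$

In the Ohmic model $\mu=1$. Together with Eq. (3.2), this proves Eq. (1.3).

### B. Small currents at zero temperature

In this subsection $\ell\to\infty$, and $C$ denotes absolute constants. We put

$$h=\ell^{-2},\qquad Y_0=\frac{4\Lambda}\pi,\qquad\sigma=\sum_{n=3,5,\dots}\frac1{n^3}=\frac78\zeta(3)-1 .$$

For a function $z(s)$ supported in $[-1,1]$, write $s=\cos\vartheta$ and $z=\sum_nz_n\sin n\vartheta$. The analytic function $i(s-\sqrt{s^2-1})^n$ shows that $|\partial_s|\sin n\vartheta=n\sin n\vartheta/\sin\vartheta$ on the interval. Hence $D[z]=\frac\pi4\sum nz_n^2$.

We separate the first mode by writing $z=Y\phi+w$, where $\phi=\sqrt{1-s^2}$ and $Y=z_1$. With integrals over $[-1,1]$,

$$D[z]=\frac\pi4Y^2+D[w],\quad\int z=\frac\pi2Y,\quad\int\ln\phi=2\ln\frac2e,\quad\int\frac w\phi=\sum_{n=3,5,\dots}\frac{2z_n}n .\tag{3.5}$$

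Keeping only those pairs of times in Eq. (2.3) with one time outside the interval gives the Hardy inequality

$$\int\frac{w^2}{\phi^2}\,ds\le\pi D[w].\tag{3.6}$$

**Lower bound.** The only properties of the potential that we use are

$$W\ge0\ \text{ on }[0,h],\qquad W(y)\ge\ell+\ln y-y-h\ \text{ for }y\ge h.\tag{3.7}$$

Equation (2.10) then applies with $W_0=\ell+\ln h-2h$. We choose $R=Y_0/(1-1/\Lambda)$, for which $2RW_0>\pi R^2/4$.

From an arbitrary crossing we take the path selected in Section II. We rearrange it and put $z(s)=(y(Rs)-h)_+$. Then

$$S\ge D[z]+R\int_{-1}^1[\ell+\ln(z+h)-z-2h]\,ds .\tag{3.8}$$

If $|Y-Y_0|\ge Y_0/2$, the bound $\ln(z+h)\ge\ln h$ gives

$$S\ge\frac\pi4(Y-R)^2-\frac\pi4R^2+2RW_0=\frac\pi4(Y-R)^2+\frac4\pi\Lambda^2-O(\ell\ln\ell).$$

This exceeds $4\Lambda^2/\pi$ for large $\ell$.

In the remaining case we use $z+h\ge Y\phi\max(z/Y\phi,\,h/Y)$. Equation (2.11) gives

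$$\ln(z+h)\ge\ln(Y\phi)+\frac w{Y\phi}-4\ln\frac Yh\ \frac{w^2}{Y^2\phi^2}.$$

By Eq. (3.6), the last term lowers the action by at most $\delta D[w]$, with $\delta=O(\ln\ell/\ell)$. Thus

$$S\ge f(Y)+(1-\delta)D[w]+\frac RY\int\frac w\phi\,ds-4Rh,$$

where

$$f(Y)=\frac\pi4Y^2+2R\left[\ell+\ln\frac{2Y}e-\frac\pi4Y\right].$$

Minimizing separately over each $z_n$ with $n\geq 2$ yields

$$S\ge f(Y)-\frac{4\sigma}\pi\,\frac{R^2}{(1-\delta)Y^2}-O(1/\ell).\tag{3.9}$$

The definition of $\Lambda$ gives $f(Y_0)=4\Lambda^2/\pi$, and the choice of $R$ gives $f'(Y_0)=0$. In the range considered, $f''\ge1$ and $R^2/Y^2\le1+C(1+|Y-Y_0|)/\ell$. Therefore

$$S\ge\frac4\pi(\Lambda^2-\sigma)+\frac12(Y-Y_0)^2-\frac{C|Y-Y_0|}\ell-\frac{C\ln\ell}\ell\ \ge\ \frac4\pi(\Lambda^2-\sigma)-\frac{C'\ln\ell}\ell .$$

**Upper bound.** Let $\sigma_\ell=\sigma-O(\ell^{-2})$ be the sum defining $\sigma$, truncated at $n\le\ell$. We take $z=Y\phi+w$ with

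$$w=-\frac4\pi\sum_{\substack{3\le n\le\ell\\ n\ {\rm odd}}}\frac{\sin n\vartheta}{n^2},\qquad Y=Y_0-\frac{16\sigma_\ell}{\pi^2Y_0}+\frac1{\ell^2}.\tag{3.10}$$

Since $|w|\le C\phi\ln\ell$, this path is nonnegative. Also $Y<Y_0$. Concavity gives $\ln(z+\epsilon)\le\ln(Y\phi)+(w+\epsilon)/Y\phi$. Equation (3.5) then yields

$$\frac12\int_{-1}^1W(z)\,ds\le\frac\pi4(Y_0-Y)-\frac{4\sigma_\ell}{\pi Y_0}+\epsilon=-\frac\pi{4\ell^2}+\epsilon<0,\tag{3.11}$$

$$D[z]=\frac\pi4Y^2+\frac4\pi\sigma_\ell=\frac4\pi(\Lambda^2-\sigma)+O(1/\ell).$$

We build a crossing in two stages. First we use $\lambda z(t/R_0)$, with $R_0=\ell^{-2}$ and $0\le\lambda\le1$. Here $S\le D[z]+2R_0U=D[z]+O(1/\ell)$. Then we use $z(t/R)$, with $R$ increasing from $R_0$. By Eq. (3.11), the action stays below $D[z]$ and tends to $-\infty$.

The two bounds match, and we conclude that

$$\boxed{\ S_*=\frac4\pi\left[\Lambda^2+1-\frac78\zeta(3)\right]+O\!\left(\frac{\ln\ell}\ell\right)\ }\tag{3.12}$$

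This is Eq. (1.4). Appendix A extends it to finite mass and cutoff.

### C. Crossover to thermal activation

The constant paths form a crossing, so $S_*\le\beta U$. Equality is the Arrhenius law. After rescaling the period to one, $S/\beta=D/\beta+\langle W\rangle$, so $S_*/\beta$ is nonincreasing in $\beta$. We define $\beta_c$ as the supremum of the periods for which $S_*=\beta U$.

This number is positive. Indeed $W''\ge-\epsilon^{-2}$, so Eq. (2.5) gives $S/\beta\ge W(u)$ whenever $\beta\le2\pi\epsilon^2$. Every crossing must then pass through $u=y_m$ with $S\ge\beta U$.

Since $W''(y_m)=-1$, the static saddle acquires further unstable modes at $\beta=2\pi$. A smooth crossover would take place at the corresponding temperature $T_0=E^2/(2\pi\eta_RK)$ [14]. We show that it is preempted. The quartic expansion used for this is the one underlying the criterion of Gorokhov and Blatter [15].

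At $\beta=2\pi$ consider

$$y=y_m+r+\chi(r)\left(b\cos t-\tfrac12b^2\cos2t\right),$$

where $r$ runs from $-y_m$ to beyond $y_e-y_m$. The continuous cutoff $\chi$ equals one for $|r|\le r_0$ and zero for $|r|\ge2r_0$. Using $W(y_m+x)=U+\ln(1+x)-x$, we find for $|r|\le r_0$

$$\frac S\beta-U=-\frac12\left(r-\frac{b^2}2\right)^2-\frac{b^4}{32}+O\big((|r|+b^2)^3\big).$$

This is strictly negative for small $r_0$ and small $b\neq0$. For $|r|\ge r_0$ we have $S/\beta=W(y_m+r)+O(b^2)<U$, once $b$ is small enough. By continuity the same crossing works for $\beta$ slightly below $2\pi$. Hence

$$T_c>T_0\quad\text{at every current.}\tag{3.13}$$

Appendix B shows that $S_*/\beta$ falls below $U$ at least linearly in $T_c-T$. The crossover is therefore of first order.

To locate it at small current, put $\kappa=\beta\ln\ell/\pi$ and keep $\kappa$ in a compact subset of $(0,\infty)$. Define

$$\Psi(\kappa)=\min_{v\ge1}\left[\ln v-\frac\kappa2\left(1-\frac1v\right)^2\right].\tag{3.14}$$

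**Upper bound.** In Eq. (3.1) put $v=p+\epsilon$. Then $U\le U_p\le U+\ln v$, and $\theta\ge4U/\beta\ge\ell$. Equations (2.8) and (2.9) give $M\le\beta U_p-(F_p^2\beta^2/2\pi)\ln\theta$. Hence $S_*/\beta\le U+\Psi(\kappa)$.

**Lower bound.** Now take $h=1/\ln\ell$ and $\nu_0=1/(\ell\ln\ell)$. Suppose a path has $u>h$ and lies at or below $h$ for a fraction $\nu$ of the period. Applying Eq. (2.7) to $(y-h)_+$, and using $\sin(\pi\nu/2)\ge\nu$, gives

$$D\ge\frac{\pi(u-h)^2}{2\ln(1/\nu)} .\tag{3.15}$$

Let $\mathcal A$ be the closed set of paths with $u\ge y_m$ and $|\{y<h\}|\le\nu_0\beta$. It does not contain $y\equiv0$.

It does contain every path with $S<0$. To see this, apply Eq. (2.10) at the level $y_m$, with $W_0=U$ and $2R=(1-\nu_0)\beta$. Here $P(R)=O(\beta)$, which is much less than $2RU$. A path with $S<0$ therefore has $y\ge y_m$ for more than a fraction $1-\nu_0$ of the period. It also has $u>\langle V\rangle\ge(1-\nu_0)\ell>y_m$.

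For a path in $\mathcal A$, put $\nu=|\{y<h\}|/\beta$ and $v=u+\epsilon\ge1$. Since $V(h)\le\ell$, we have $\langle V(y)\rangle\ge\langle V(\max(y,h))\rangle-\ell\nu$. We use Eq. (2.11) with $X=(y+\epsilon)/v$ and $p=(h+\epsilon)/v$. Together with Eq. (2.5) it gives

$$\langle V(\max(y,h))\rangle\ge V(u)-\frac4\pi\,\frac{\ln(v/h)}{v^2}\,D\ge V(u)-\frac4\pi\,D\ln\ln\ell .$$

Because $u-h\ge1/2$, Eq. (3.15) gives

$$\ell\nu\le\frac8\pi D\,\ell\nu\ln\frac1\nu\le\frac8\pi D\,\ell\nu_0\ln\frac1{\nu_0}\le6D .$$

Since $\beta=O(1/\ln\ell)$, it follows that throughout $\mathcal A$

$$\frac S\beta\ge W(u)+(1-\delta')\frac D\beta,\qquad\delta'=O\!\left(\frac{\ln\ln\ell}{\ln\ell}\right).\tag{3.16}$$

Consider the first path of a crossing that lies in $\mathcal A$. By semicontinuity, either $u=y_m$ or $|\{y\le h\}|\ge\nu_0\beta$.

In the first case Eq. (3.16) gives $S/\beta\ge U$. In the second we insert Eq. (3.15) with $\nu=\nu_0$. With $\kappa'=\kappa[1+O(\ln\ln\ell/\ln\ell)]$ this gives

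$$\frac S\beta-U\ge\ln v-(v-1)+\frac{v^2}{2\kappa'}\ge\ln v-\frac{\kappa'}2\left(1-\frac1v\right)^2\ge\Psi(\kappa').$$

The middle inequality is $[v-\kappa'(1-1/v)]^2\ge0$. Since $\Psi\le0$, both cases are covered by

$$\boxed{\ \Psi(\kappa')\le\frac{S_*}\beta-U\le\Psi(\kappa)\ }\tag{3.17}$$

The function $\Psi$ vanishes precisely for

$$\kappa\le\kappa_c=\min_{v>1}\frac{2\ln v}{(1-1/v)^2}\approx4.911 .$$

The minimum is attained at the root $v\approx3.513$ of $v=1+2\ln v$. The crossover temperature is therefore

$$T_c=\frac{E^2}{\pi\kappa_c\,\eta_RK}\,\ln\ln\frac K{Ea}\left[1+O\!\left(\frac{\ln\ln\ell}{\ln\ell}\right)\right],\qquad\frac{T_c}{T_0}\simeq0.407\ln\ell .\tag{3.18}$$

## IV. Discussion and estimate of the tunneling exponent

We have bounded the exponent for edge tunneling at all currents and temperatures, and determined it asymptotically at small current.

The result differs from Eq. (1.1) in its dependence on the current. At small current $Q\simeq2\ell$, so $S_0$ grows as $J^{-2}\ln(1/J)$. Equation (1.4) grows as $J^{-2}\ln^2(1/J)$, and the ratio $\mathcal S/S_0\simeq16\ell/\pi^2$ diverges.

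Equation (3.15) shows where the difference comes from. The expression (1.1) is the dissipative cost of a path of period $\bar T$ that touches the edge only for a time of order $1/\omega_c$. At zero temperature, however, the excursion is preceded and followed by an infinitely long stay at the edge. The nonlocal action couples the excursion to that stay, and this removes the factor $1/Q$.

The difference matters at moderate currents too. Take the parameters of Ref. [8]: $\eta_Ra^2=1$, $K=50$ K, $\omega_c=80$ K and $m=0$. Choose the current so that $\bar y=10a$, which gives $\epsilon\approx0.24$. The saddle-point equations of that work give $Q\approx2.9$ and $S_0\approx54$.

In the Ohmic model, Eq. (1.3) gives $78<\mathcal S<128$. With the Drude cutoff we have $\Omega\approx28$ and $\mu\approx0.98$, and Eq. (3.4) still gives $\mathcal S>76$. The exponential factor of the rate is thus smaller by more than nine orders of magnitude.

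A crossover temperature is often estimated by equating the zero-temperature exponent to the Arrhenius one [3]. At small current this gives a temperature of order $T_0/\ell$. Equation (3.2) shows that this is only the scale at which thermal assistance sets in. Tunneling continues to dominate up to $T_c$, which is higher by a factor of order $\ell\ln\ell$. The limit in Eq. (3.18) is approached very slowly, so at practical currents the useful statements are Eqs. (1.3), (3.1), (3.2) and (3.13).

We can also compare edge tunneling with pair nucleation in the bulk [16]. Place the vortex and the antivortex at $\mathbf X\pm\mathbf q$, and give the pair the energy $2U_C(|\mathbf q|)$ suggested by the image construction. In the Ohmic model, integrating out $\mathbf X$ again replaces $\eta$ by $\eta_R$ and leaves

$$S_{\rm pair}=2\left\{D[q_x]+D[q_y]+\int[V(|\mathbf q|)-q_y]\,dt\right\}\ge2S[\,|\mathbf q|\,].$$

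The inequality follows from Eq. (2.3) and $q_y\le|\mathbf q|$. It is an equality when $q_x=0$ and $q_y\ge0$. The bulk exponent is therefore exactly twice the edge exponent, at every current and temperature. In a homogeneous film of fixed size, bulk nucleation is exponentially suppressed relative to edge tunneling.

These conclusions concern the point-vortex model (1.2), with $\bar y$ small compared with the film width and the Pearl length. The fluctuation prefactor around the correct saddle remains to be calculated.

## Appendix A: Finite mass and cutoff

We show that Eq. (3.12) holds for every kernel obeying Eq. (2.1) with $\Omega\ge\ell^{15}$. For fixed material parameters $\Omega\propto e^{2\ell}$, so this condition holds at small current. Crossings are now defined with the quadratic form of $\mathcal K$ in place of $D$.

For the upper bound, replace the path (3.10) by $(z-\ell^{-4})_+$. This does not increase $D$. It raises the left side of Eq. (3.11) by at most $\ell^{-4}$, so that side remains negative.

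We have $z\le C\ell\phi$ and $|dz/ds|\le C\ell/\phi$. On the support of the new path, therefore, $|dz/ds|\le C\ell^6$. The additional action along the crossing is at most

$$\frac1{2\Omega}\int\dot y^2dt\le\frac{C\ell^{12}}{\Omega R_0}=O(1/\ell).$$

For the lower bound, put $\tilde y=(1+|\partial_t|/\Omega)^{-1}y$. This operator is an average of Poisson kernels, so it preserves positivity and is continuous in $L^1$. Mode by mode, the quadratic form of the lower kernel in Eq. (2.1) equals $D[\tilde y]+\frac\Omega2\int(y-\tilde y)^2$. Hence

$$S[y]\ge D[\tilde y]+\int\tilde W(\tilde y)\,dt,\qquad\tilde W(x)=\min_{y\ge0}\left[W(y)+\frac\Omega2(y-x)^2\right].$$

The selection argument of Section II uses only $L^1$ continuity. It therefore suffices to check Eq. (3.7) for $\tilde W$, with $h=\ell^{-2}$.

Let $x\le h$. For $y\le y_e$ the bracket is nonnegative. For $y>y_e$ it is at least $-y+\Omega y^2/8\ge0$.

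Let $x\ge h$. For $y\ge x/2$ we have $|W'|\le3/h$, so the bracket is at least $W(x)-9/(2h^2\Omega)\ge W(x)-h$. For $y<x/2$ it is at least $-x/2+\Omega h^2/8$. This exceeds $\ell+\ln x-x$, because $\ln x\le x/2$ and $\Omega h^2\ge8\ell$. Equation (3.7) thus holds for $\tilde W$.

## Appendix B: Order of the crossover

Fix $\epsilon$ and rescale the period to one. Write $I_\tau=S/\beta=\tau D+\langle W\rangle$, with $\tau=1/\beta$. By Eq. (3.13), $\tau_c>1/2\pi$. Fix $\tau_1\in(1/2\pi,\tau_c)$ and let $\tau\in[\tau_1,\tau_c)$.

There are positive constants $d,c_1,c_2$, independent of $\tau$, such that paths with $D\le8d$ have the following properties.

1. If $u=y_m$, then $I_\tau\ge U$. Taylor's formula, Eq. (2.5) and the Sobolev bound $\langle|y-u|^3\rangle\le CD^{3/2}$ give $I_\tau\ge U+(\tau-1/2\pi)D-C_\epsilon D^{3/2}$.

2. If $y_m/2\le u\le2y_m$, then for $1/2\le\lambda\le2$
$$\partial_\lambda^2I_\tau[\lambda y]=2\tau D-\left\langle\frac{y^2}{(\epsilon+\lambda y)^2}\right\rangle\le-2c_1 .$$
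This holds because Eq. (2.5) forces $y\ge y_m/4$ on at least half the period.

3. If $|u-y_m|\ge y_m/4$, then $I_\tau\le\tau D+W(u)\le U-c_2$, by Jensen's inequality.

Since $\tau<\tau_c$, there is a crossing on which $I_\tau<U$. We multiply each of its paths by

$$\lambda=1+\tfrac14\,{\rm sgn}(u-y_m)\,\chi_1(D)\,\chi_2(u).$$

The continuous cutoffs $\chi_1,\chi_2$ take values in $[0,1]$. The first is one for $D\le d$ and zero for $D\ge2d$. The second is one for $|u-y_m|\le y_m/4$ and zero outside $[y_m/2,2y_m]$. By property 1 the crossing never has $u=y_m$ with $D\le8d$, so this deformation is continuous.

Where $\lambda\ne1$, put $\lambda_0=y_m/u$. Property 1 gives $I_\tau[\lambda_0y]\ge U>I_\tau[y]$. The factor $\lambda$ lies on the side of $1$ opposite to $\lambda_0$. Property 2 therefore gives $I_\tau[\lambda y]\le I_\tau[y]-c_1(\lambda-1)^2$.

The deformed family is thus a crossing with $I_\tau<U$. Each of its paths has either $D\ge9d/16$ or $I_\tau\le U-c_3$, where $c_3=\min(c_1/16,c_2)$. For $\tau'<\tau$ we have $I_{\tau'}=I_\tau-(\tau-\tau')D$. Letting $\tau\uparrow\tau_c$, we obtain

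$$\frac{S_*}\beta\le U-\min\left\{c_3,\ \frac{9d}{16}\left(\frac1{\beta_c}-\frac1\beta\right)\right\}\qquad(\beta>\beta_c).$$

Since $S_*/\beta=U$ for $\beta<\beta_c$, the exponent is not differentiable at $T_c$.
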